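\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathcal{F}}
\begin{document}

\title[Killing tensors by harmonic extension]
{Killing tensors on complex projective space\\ by harmonic extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
An elementary proof is given of Eastwood's description of the Killing tensors
of any rank for the Fubini-Study metric, and of their generation by Killing
fields. Curvature and prolongation are replaced by harmonic extension from a
quadric in flat space.
\end{abstract}

\maketitle

\section{Introduction}
Let $\nabla_a$ be the Levi-Civita connection of a Riemannian manifold. A smooth
symmetric tensor field $\sigma_{bc\cdots d}$ with $k\geq1$ indices is called a
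{\em Killing tensor\/} of rank $k$ when
\begin{equation}\label{killing}
\nabla_{(a}\sigma_{bc\cdots d)}=0,
\end{equation}
the round brackets denoting symmetrisation. For a tangent vector $\xi$, write
$\sigma(\xi)=\sigma_{bc\cdots d}\xi^b\xi^c\cdots\xi^d$. Then (\ref{killing})
says exactly that $\sigma(\dot\gamma)$ is locally constant along every
geodesic~$\gamma$, and this is the only form in which we shall use it. The
Killing tensors of rank~$1$ are the {\em Killing fields\/}, and symmetric
products of these are Killing tensors of higher rank.

On the round sphere, such products span all Killing
tensors~\cite{Takeuchi,Thompson}. One explanation (see~\cite[\S3]{MNN}) has two
ingredients:
\begin{itemize}
\item straight lines project radially to geodesics, so a Killing tensor on the
sphere has a homogeneous extension solving the Euclidean Killing equation,
\item solutions of the Euclidean Killing equation are polynomials.
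\end{itemize}
For $\CP_n$ the first ingredient fails. Only some of the real lines in
$\mathbb{C}^{n+1}$ project to geodesics, and so the Euclidean equation is
obtained only along a certain quadric. The point of this article is that the
equation holds everywhere once we extend {\em harmonically\/} from that quadric.

Fix $n\geq1$ and write $\T$ for $\mathbb{C}^{n+1}$ viewed as a real vector
space, with Greek letters as its abstract indices. It carries
\begin{itemize}
\item the Euclidean inner product $g$, with which we raise and lower indices,
\item the endomorphism $J$ given by multiplication by $\sqrt{-1}$,
\item the symplectic form
$\omega(x,v)=g(Jx,v)=J_{\alpha\beta}x^\alpha v^\beta$.
\end{itemize}
Let $\pi:\T\setminus\{0\}\to\CP_n$ be the projection and $\pi_*(x,v)$ its
derivative at $x$ applied to~$v$. Call the pair $(x,v)$ {\em horizontal\/} if
$|x|=1$ and $g(x,v)=\omega(x,v)=0$. Each tangent vector to $\CP_n$ is
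$\pi_*(x,v)$ for a horizontal pair, unique up to multiplying both $x$ and $v$ by
the same unit complex number, and its Fubini-Study length is~$|v|$.

Let $\mathbb{Y}_k$ be the space of tensors on $\T$ whose Young diagram has two
rows of length~$k$. We realise it as those $\Sigma$ for which
$$\Sigma_{\alpha_1\cdots\alpha_k\beta_1\cdots\beta_k}
=\Sigma_{(\alpha_1\cdots\alpha_k)(\beta_1\cdots\beta_k)}
\quad\mbox{and}\quad
\Sigma_{\alpha_1\cdots\alpha_{k-1}(\alpha_k\beta_1\cdots\beta_k)}=0.$$
We let $J$ act on tensors as a derivation:
$(J\Sigma)(y_1,\ldots,y_{2k})=\sum_i\Sigma(y_1,\ldots,Jy_i,\ldots,y_{2k})$.

\begin{thm}\label{main}
Let $U$ be $\CP_n$, or any non-empty connected open subset of it, with the
Fubini-Study metric. The formula
\begin{equation}\label{correspondence}
\sigma\big(\pi_*(x,v)\big)
=\Sigma(\underbrace{x,\ldots,x}_k,\underbrace{v,\ldots,v}_k),
\quad\mbox{for $(x,v)$ horizontal,}
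\end{equation}
defines an isomorphism $\Sigma\mapsto\sigma$ from
\begin{equation}\label{space}
\{\Sigma\in\mathbb{Y}_k\mid
\mbox{every $J^{\alpha\beta}$-trace of $\Sigma$ is zero and $J\Sigma=0$}\}
\end{equation}
onto the space of Killing tensors of rank $k$ on~$U$.
\end{thm}

The choice of realisation for $\mathbb{Y}_k$ is immaterial. One passes to any
other, and back, by linear combinations of permutations of the indices, and these
respect both conditions in~(\ref{space}). When $U=\CP_n$, the isomorphism is
visibly ${\mathrm{SU}}(n+1)$-equivariant.

\begin{cor}\label{generate}
Every Killing tensor on $\CP_n$ is a linear combination of symmetric products of
Killing fields.
\end{cor}

Only the proofs here are new. The identification with (\ref{space}) is due to
Eastwood~\cite[Theorem~2]{E}, who deduces from it both Corollary~\ref{generate}
and formul{\ae} for the dimensions. His proof uses a K\"ahlerian tractor
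connection and the Bernstein-Gelfand-Gelfand machinery of~\cite{ES}.
Corollary~\ref{generate} goes back to Sumitomo and Tandai~\cite[Theorem~2.2]{ST}.

Closest to our argument is the recent proof of Corollary~\ref{generate} by
Dearricott and Nikolayevsky~\cite[\S3]{DN}, which is the one presented in the
survey~\cite{MNN}. They pull a Killing tensor back to $S^{2n+1}$ and correct it
by terms containing powers of the contact form, and we share this plan. To show
that their corrected tensor is Killing, they rewrite the equation by O'Neill's
formul{\ae}, compute three commutators among four operators on $\CP_n$ (one from
the curvature tensor), and verify a recursion. They then invoke the result for
the sphere and the first fundamental theorem of invariant theory. Here the
correction is characterised by a single constant coefficient equation, and the
Killing equation follows from its uniqueness. That same equation is the trace
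condition in~(\ref{space}), so we obtain all of Theorem~\ref{main}, and not just
its corollary. We assume only the description of the geodesics of $\CP_n$ and
one elementary fact about ${\mathfrak{sl}}(2,\mathbb{R})$.

\section{Tensors as polynomials}
On functions of $(x,v)\in\T\times\T$, consider the operators
$$D=v^\alpha\frac\partial{\partial x^\alpha},\qquad
L=(Jx)^\alpha\frac\partial{\partial x^\alpha}
+(Jv)^\alpha\frac\partial{\partial v^\alpha},\qquad
\Delta=J^{\alpha\beta}\frac{\partial^2}{\partial x^\alpha\partial v^\beta}.$$
We regard $\omega=\omega(x,v)$ as a quadratic form on $\T\times\T$. Up to a
constant, $\Delta$ is its Laplacian, and we say that $F$ is {\em harmonic\/} if
$\Delta F=0$. The vector fields $D$ and $L$ generate the linear flows
$(x+tv,v)$ and $(e^{tJ}x,e^{tJ}v)$. These preserve $\omega$, and therefore
$\Delta$ as well:
\begin{equation}\label{commute}
D\omega=L\omega=0\quad\mbox{and}\quad[\Delta,D]=[\Delta,L]=0.
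\end{equation}

A tensor $\Sigma_{\alpha_1\cdots\alpha_k\beta_1\cdots\beta_k}$ that is symmetric
in the $\alpha$'s and in the $\beta$'s is equivalent to the polynomial
$F(x,v)=\Sigma(x,\ldots,x,v,\ldots,v)$ of bidegree $(k,k)$. The condition
$\Sigma\in\mathbb{Y}_k$ becomes $DF=0$, and $J\Sigma=0$ becomes $LF=0$. By
symmetry, the only $J^{\alpha\beta}$-trace that can be non-zero is that of an
$\alpha$ with a~$\beta$, and this corresponds to $\Delta F/k^2$. So
(\ref{space}) is the space
$$\mathbb{V}_k=\{\mbox{polynomials $F$ of bidegree $(k,k)$}\mid
DF=LF=\Delta F=0\}.$$

Now ${\mathrm{SL}}(2,\mathbb{R})$ acts on the polynomials of degree $2k$ by
linear substitutions in the pair $(x,v)$. A polynomial of bidegree $(k,k)$ with
$DF=0$ is a highest weight vector of weight zero. In a finite-dimensional
representation, any such vector is invariant~\cite[\S11.1]{FH}. Taking
homogeneity into account, we have
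\begin{equation}\label{covariance}
F(ax+bv,cx+dv)=(ad-bc)^kF(x,v)\quad\mbox{for all }F\in\mathbb{V}_k.
\end{equation}

\section{The Killing equation in flat space}
Let $\Omega=\pi^{-1}(U)$, a connected open cone in $\T\setminus\{0\}$, and let
$Q\subset\Omega\times\T$ be the hypersurface $\omega=0$. Write $\F_{p,q}$ for
the smooth functions on $\Omega\times\T$ that are positively homogeneous of
degree $p$ in~$x$ and are homogeneous polynomials of degree $q$ in~$v$. In
particular, $\F_{p,q}=0$ for $q<0$.

For any smooth symmetric tensor field $\sigma$ of rank $k$ on~$U$, define its
{\em lift\/} by
$$f(x,v)=|x|^{2k}\,\sigma\big(\pi_*(x,v)\big).$$
Since $\pi_*(\lambda x,\lambda v)=\pi_*(x,v)$ for non-zero
$\lambda\in\mathbb{C}$, and $\pi_*(x,x)=0$, we have
\begin{equation}\label{lift}
f\in\F_{k,k},\qquad Lf=0,\qquad f(x,v+tx)=f(x,v).
\end{equation}

\begin{prop}\label{on_the_quadric}
The tensor $\sigma$ is Killing if and only if $Df$ vanishes on~$Q$.
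\end{prop}
\begin{proof}
The unit speed geodesics of $\CP_n$ are the curves
$\gamma(s)=\pi(x\cos s+v\sin s)$, for horizontal pairs $(x,v)$ with $|v|=1$.
Putting $t=\tan s$, we have $\gamma(s)=\pi(x+tv)$ and $dt/ds=1+t^2=|x+tv|^2$.
Therefore
$$\sigma(\dot\gamma(s))=f(x+tv,v)\quad\mbox{whenever }x+tv\in\Omega.$$
So $\sigma$ is Killing if and only if $Df$ vanishes at all such points
$(x+tv,v)$. These points lie on~$Q$. Conversely, by Gram-Schmidt, any linearly
independent pair in $Q$ takes this form after rescaling each of its two vectors
by a positive number. Such pairs are dense in~$Q$, and $Df$ is homogeneous in
each vector.
\end{proof}

The second ingredient from the introduction is classical and quickly proved.

\begin{prop}\label{polynomial}
If $F\in\F_{k,k}$ and $DF=0$ throughout $\Omega\times\T$, then $F$ is a
polynomial.
\end{prop}
\begin{proof}
Let $B\subset\Omega$ be an open ball. Choose finitely many points $y_i\in B$ and
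polynomials $\ell_i$ for Lagrange interpolation, so that
$P(y)=\sum_i\ell_i(y)P(y_i)$ for every polynomial $P$ on $\T$ of degree at
most~$k$. For $x\in B$, apply this to $P(y)=F(x,y-x)$. The equation $DF=0$ along
the segment from $x$ to $y_i$ gives $P(y_i)=F(y_i,y_i-x)$, whence
$$F(x,v)=\sum_i\ell_i(x+v)\,F(y_i,y_i-x).$$
The right hand side is a polynomial in $(x,v)$. Overlapping balls yield the same
polynomial, and $\Omega$ is connected.
\end{proof}

\section{Harmonic extension}
The following proposition closes the gap between the previous two.

\begin{prop}\label{extension}
Suppose $p,q\geq0$. For each $f\in\F_{p,q}$, there is exactly one harmonic
$F\in\F_{p,q}$ that agrees with $f$ on~$Q$.
\end{prop}
\begin{proof}
Since $J^{\alpha\beta}J_{\alpha\gamma}=\delta_\gamma{}^\beta$, the Leibniz rule
gives
$$\Delta(\omega G)=\omega\Delta G
+\Big(2n+2+x^\alpha\frac\partial{\partial x^\alpha}
+v^\alpha\frac\partial{\partial v^\alpha}\Big)G.$$
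Applying this $j$ times and using Euler's identity, we find for
$G\in\F_{p-j,q-j}$ that
\begin{equation}\label{key}
\Delta(\omega^jG)=\omega^j\Delta G+c_j\,\omega^{j-1}G,
\quad\mbox{where }c_j=j(2n+1+p+q-j).
\end{equation}
Note that $c_j>0$ for $1\leq j\leq q$.

For existence, take
\begin{equation}\label{formula}
F=f+\sum_{j=1}^q\frac{(-1)^j}{c_1\cdots c_j}\,\omega^j\Delta^jf.
\end{equation}
By (\ref{key}), the sum for $\Delta F$ telescopes to a multiple of
$\Delta^{q+1}f$. This is zero because $\Delta$ lowers the degree in~$v$.

For uniqueness, suppose that $F\in\F_{p,q}$ is harmonic and vanishes on~$Q$, but
is not zero. The point $(x,v-\omega Jx/|x|^2)$ always lies on~$Q$, and expanding
$F(x,v-\omega Jx/|x|^2)=0$ in the second argument shows that
$F\in\omega\F_{p-1,q-1}$. So we may write $F=\omega^jG$ with $G\in\F_{p-j,q-j}$
and $j$ as large as possible, where $1\leq j\leq q$. But then (\ref{key}) gives
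$c_jF=-\omega^{j+1}\Delta G$, contradicting the choice of~$j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $F\in\mathbb{V}_k$. As $LF=0$, formula (\ref{correspondence}) defines a
smooth symmetric tensor field $\sigma$ on~$U$. Its lift $f$ agrees with $F$ on
horizontal pairs. By (\ref{covariance}) and~(\ref{lift}), both functions are
homogeneous of degree $k$ in $x$ and unchanged by $v\mapsto v+tx$, so they agree
on all of~$Q$. By (\ref{commute}), the vector fields $D$ and $L$ are tangent
to~$Q$. Hence $Df=DF=0$ on~$Q$, and $\sigma$ is Killing by
Proposition~\ref{on_the_quadric}. Moreover, Proposition~\ref{extension} shows
that $\sigma$ determines~$F$, so our map is injective.

Conversely, suppose that $\sigma$ is Killing. Let $f$ be its lift and let
$F\in\F_{k,k}$ be the harmonic function agreeing with $f$ on~$Q$. By
(\ref{commute}), the functions $DF\in\F_{k-1,k+1}$ and $LF\in\F_{k,k}$ are
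harmonic. On $Q$ they agree with $Df$ and~$Lf$, which vanish there by
Proposition~\ref{on_the_quadric} and~(\ref{lift}). The uniqueness in
Proposition~\ref{extension} forces
$$DF=0\quad\mbox{and}\quad LF=0\quad\mbox{throughout }\Omega\times\T.$$
By Proposition~\ref{polynomial}, $F$ is a polynomial, and so $F\in\mathbb{V}_k$.
Since $F=f$ on horizontal pairs, (\ref{correspondence}) returns~$\sigma$.
\end{proof}

The inverse of (\ref{correspondence}) is thus given explicitly
by~(\ref{formula}). For example, the Fubini-Study metric itself has lift
$f=|x|^2|v|^2-g(x,v)^2-\omega^2$ and corresponds to
$$F=|x|^2|v|^2-g(x,v)^2-\frac3{2n+3}\,\omega^2.$$

For polynomials, Proposition~\ref{extension} is the familiar decomposition
behind spherical harmonics. Formal harmonic extension of smooth homogeneous
functions from a null cone is also a known device, used by Graham, Jenne, Mason,
and Sparling~\cite{GJMS} in conformal geometry. In our setting it terminates
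because everything is polynomial in~$v$. The numbers $c_j$, for $p=q=k$, also
appear as the denominators in the recursion of~\cite[\S3.1]{DN}.

\section{Generation by Killing fields}
A skew-Hermitian matrix $A$ generates isometries of $\CP_n$. Its Killing field
is $\pi_*(x,Ax)$, whose inner product with $\pi_*(x,v)$ is $g(Ax,v)$ when
$(x,v)$ is horizontal. Corollary~\ref{generate} therefore follows from
Theorem~\ref{main} and the next proposition.

\begin{prop}\label{invariants}
Every $F\in\mathbb{V}_k$ is a homogeneous polynomial of degree $k$ in the
functions $g(Ax,v)$, for $A\in{\mathfrak{u}}(n+1)$.
\end{prop}
\begin{proof}
Let $\Sigma$ be the tensor corresponding to~$F$. Let $\Sigma_j$ be the result of
inserting $v$ into $j$ of its first $k$ slots and $k-j$ of its last $k$ slots,
with $x$ in all the others. Comparing coefficients of $a^{k-j}b^jc^jd^{k-j}$
in~(\ref{covariance}) gives $(-1)^j\binom kj\Sigma_j=F$. Summing over
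$j=0,\ldots,k$, we obtain
$$(k+1)F=\Sigma_{\alpha_1\cdots\alpha_k\beta_1\cdots\beta_k}
(x^{\alpha_1}v^{\beta_1}-v^{\alpha_1}x^{\beta_1})\cdots
(x^{\alpha_k}v^{\beta_k}-v^{\alpha_k}x^{\beta_k}).$$
In the standard complex co\"ordinates on $\mathbb{C}^{n+1}$, this exhibits $F$
as a homogeneous polynomial of degree $k$, with complex coefficients, in
$$P_{ij}=x_iv_j-v_ix_j,\qquad M_{ij}=x_i\bar v_j-v_i\bar x_j,
\qquad\mbox{and}\quad\bar P_{ij}.$$
Multiplying $x$ and $v$ by a unit complex number $\lambda$ multiplies these by
$\lambda^2$, $1$, and~$\lambda^{-2}$, respectively. It leaves $F$ unchanged,
since $LF=0$. Averaging over~$\lambda$, we may discard all monomials except those
with equally many factors $P$ and~$\bar P$. These factors are then eliminated in
pairs by the Pl\"ucker identity
$$P_{ij}\bar P_{lm}=M_{il}M_{jm}-M_{im}M_{jl}.$$
So $F$ is a polynomial in the entries of~$M$. Finally,
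$\operatorname{tr}(AM)=2g(Ax,v)$ for $A\in{\mathfrak{u}}(n+1)$, and such
matrices span all complex matrices over~$\mathbb{C}$. Each $M_{ij}$ is therefore
a complex linear combination of the real functions $g(Ax,v)$, and it remains only
to take real parts.
\end{proof}

Proposition~\ref{invariants} is an instance of the first fundamental theorem of
invariant theory for ${\mathrm{GL}}(2,\mathbb{C})$, which is how it is obtained
in~\cite[\S3.2]{DN}. Our use of the Pl\"ucker identity is the polynomial
counterpart of the rearrangement of barred and unbarred indices in~\cite[\S6]{E}.

\begin{thebibliography}{9}

\bibitem{DN} O. Dearricott and Y. Nikolayevsky,
{\em Killing tensors on projective spaces},
arXiv:2607.05819.

\bibitem{E} M.G. Eastwood,
{\em Killing tensors on complex projective space},
arXiv:2309.00589.

\bibitem{ES} M.G. Eastwood and J. Slov\'ak,
{\em Calculus on symplectic manifolds},
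Arch. Math. (Brno) {\bf 54} (2018), 265--280.

\bibitem{FH} W. Fulton and J. Harris,
{\em Representation Theory: a First Course},
Springer 1991.

\bibitem{GJMS} C.R. Graham, R. Jenne, L.J. Mason, and G.A.J. Sparling,
{\em Conformally invariant powers of the Laplacian, I: Existence},
J. London Math. Soc. {\bf 46} (1992), 557--565.

\bibitem{MNN} V. Matveev, A.K. Nguyen, and Y. Nikolayevsky,
{\em Killing tensor fields on symmetric spaces},
arXiv:2612.30047.

\bibitem{ST} T. Sumitomo and K. Tandai,
{\em On the centralizer of the Laplacian of $P_n(\mathbb{C})$ and the spectrum
of complex Grassmann manifold $G_{2,n-1}(\mathbb{C})$},
Osaka J. Math. {\bf 22} (1985), 123--155.

\bibitem{Takeuchi} M. Takeuchi,
{\em Killing tensor fields on spaces of constant curvature},
Tsukuba J. Math. {\bf 7} (1983), 233--255.

\bibitem{Thompson} G. Thompson,
{\em Killing tensors in spaces of constant curvature},
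J. Math. Phys. {\bf 27} (1986), 2693--2699.

\end{thebibliography}
\end{document}
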